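\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Sk}{\mathscr{S}_k}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Xb}{\bar{X}}

\begin{document}

\title{Motivic local systems on curves and maps of minimal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

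\begin{abstract}
Lam proved two finiteness theorems for curves of genus two and for $\mb{P}^1$ with four punctures. Over $\mb{C}$, finitely many of these curves carry a motivic $\SL_2$-local system with infinite monodromy, unipotent at the punctures. Over $\overline{\mb{F}}_p$, finitely many carry a non-trivial local system coming from a given quaternionic Shimura variety. We give short proofs of both. In characteristic $p$ we choose a map of minimal height in an isogeny class, and observe that its height is bounded and its normal bundle is negative. This replaces the Goren--Oort stratification, the induction on dimension, and isomonodromy. Over $\mb{C}$, the Schwarz lemma and an elementary inequality in $\SU(2)$ replace the theorems of Viehweg--Zuo and Takeuchi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A local system on a smooth complex curve is \emph{motivic} if, over some dense open subset, it is a direct summand of $R^i\pi_*\mb{C}$ for a smooth proper map $\pi$. Esnault and Kerz \cite{EK} expected such local systems to be dense in character varieties. Landesman and Litt \cite{LL} found counterexamples on very general curves, and Lam \cite{Lam} then found two types of curves for which density fails on every member.

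We say that $X$ has \emph{type $(2,0)$} if it is smooth and proper of genus two, and \emph{type $(0,4)$} if it is the complement of four points in $\mb{P}^1$. Writing $X=\Xb-Z$ with $\Xb$ smooth and proper, the feature common to the two types is that $\Omega^1_{\Xb}(Z)$ has degree two. The purpose of this note is to give simpler proofs of the two theorems of \cite{Lam}. The first concerns complex curves.

\begin{thm}[Lam]\label{thm:complex}
Consider irreducible motivic $\SL_2$-local systems with infinite monodromy, which are unipotent at the punctures. Only finitely many complex curves of type $(2,0)$ or $(0,4)$ carry one, and each of these curves carries finitely many.
\end{thm}

\begin{rmk}
Infinite monodromy is automatic in type $(0,4)$. In genus two it is assumed at the start of the proof in \cite{Lam}. It cannot be dropped, since every binary dihedral group is a quotient of the surface group.
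\end{rmk}

The second theorem, to which most of \cite{Lam} is devoted, is motivated by the function field analogue of Maeda's conjecture, according to which a given number field should rarely occur as the trace field of a local system. Let $B$ be a quaternion algebra over a totally real field $F$. Let $\Sk$ be the fiber over $k=\overline{\mb{F}}_p$ of the smooth integral model of a Shimura variety attached to $B$. As usual the level is maximal at $p$ and neat away from $p$. The variety $\Sk$ carries rank two $\ell$-adic local systems $V_\tau$, indexed by the real places $\tau$ of $F$.

\begin{thm}[Lam]\label{thm:modp}
Suppose that $p$ is inert in $F$ and that $B$ is split at $p$. Then only finitely many curves $X/k$ of type $(2,0)$ or $(0,4)$ admit a map $f\colon X\to\Sk$ for which some $f^*V_\tau$ is non-trivial.
\end{thm}

The proof applies to every local system coming from the prime-to-$p$ tower over $\Sk$, and needs no assumption on the monodromy at the punctures.

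We now sketch the arguments and compare them with the original ones. For Theorem~\ref{thm:complex}, Lam determines the Higgs bundle, realizes the local system in an abelian scheme, and applies the characterization of Shimura curves by Viehweg and Zuo \cite{VZ} and Takeuchi's finiteness theorem for arithmetic Fuchsian groups \cite{Tak83}. We work with traces throughout. The Schwarz lemma shows that every Galois conjugate is unitary or uniformizing, and the norm of one explicit algebraic integer then bounds the degree of the trace field.

For Theorem~\ref{thm:modp}, Lam treats generically ordinary maps by isomonodromic deformation. He reaches the remaining maps by induction, using the theorem of Tian and Xiao \cite{TX} that Goren--Oort strata are $(\mb{P}^1)^N$-bundles over smaller Shimura varieties. We instead place $\Sk$ in a unitary moduli space $M$ in which \emph{all signatures are allowed}, so that we may divide by finite subgroups without leaving $M$. Take $X$ of genus two, and choose $f\colon X\to M$ of minimal height up to isogeny and Frobenius. The bundle $f^*T_M$ is a sum of line bundles of degrees $-2d_i$, and the height is $\sum d_i$. Minimality gives $df\neq0$ and $d_i\geq0$, and the conjugate filtration bounds each $d_i$ by a power of $p$ times the preceding one. It follows that all the $d_i$ are positive and that one of them equals $1$. So $f$ has bounded height and negative normal bundle, and there are finitely many such maps.

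Several ingredients come from earlier work. The degree count forcing a Kodaira--Spencer map to be an isomorphism is Lam's. So is the propagation of degree bounds around a Frobenius orbit \cite{Lam,Lam2}, which builds on \cite{KYZ}. Lowering the height by dividing by an infinitesimal subgroup with positive Lie algebra is a technique of Yuan \cite{Yuan} and R\"ossler \cite{Ros}, and isogenies which change the signature appear in Helm \cite{Helm} and in \cite{TX}. We prove the little that we need of both. The strategy of boundedness plus rigidity is that of \cite{Fal}; see \cite{Cheng} for recent results of this kind over a fixed curve in characteristic $p$. Over $\mb{C}$, the condition we obtain on conjugates of traces is the one in Takeuchi's arithmeticity criterion \cite{Tak75}. Our degree bound is an explicit instance of the height gap phenomenon \cite{Bre}, in the spirit of the proof by almost laws in \cite{CHL}. Height gaps are used to bound trace fields in \cite{FH}, and together with short pants decompositions in \cite{CLM}.

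\begin{notation*}
We put $k=\overline{\mb{F}}_p$ and $n=[F:\mb{Q}]$. The absolute Frobenius of a $k$-scheme is denoted by $\varphi$. A subbundle always has locally free quotient.
\end{notation*}

\section{Complex curves}
Let $X$ be a complex curve of type $(2,0)$ or $(0,4)$. Its hyperbolic metric has area $4\pi$. Let $\rho\colon\pi_1(X)\to\SL_2(\mb{C})$ be a representation as in Theorem~\ref{thm:complex}. We use two facts from Hodge theory.
\begin{itemize}
\item The traces of $\rho$ are integers of a number field. For each $\sigma\in\Aut(\mb{C})$, the conjugate $\rho^\sigma$ is again motivic, and so underlies a polarized complex variation of Hodge structure on a dense open subset of $X$ \cite[\S1]{Del}.
\item For such a variation with unipotent local monodromy, the integral of the first Chern form of a Hodge bundle is the degree of its canonical extension to $\Xb$ \cite[\S6]{Sim}. In particular it is an integer.
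\end{itemize}
Call a representation \emph{uniformizing} if its projection to $\PSL_2(\mb{C})$ is conjugate to the action of $\pi_1(X)$ on the universal cover $\mf{h}$ of $X$. The next lemma is a metric form of the degree count in \cite{Lam}.

\begin{lem}\label{lem:schwarz}
Each $\rho^\sigma$ is unitary or uniformizing.
\end{lem}
\begin{proof}
If the variation has a single Hodge type, it is unitary. Otherwise, by irreducibility, it has two adjacent Hodge types, the polarization has signature $(1,1)$, and the Hodge line is not flat. We obtain a non-constant equivariant period map $\psi\colon\mf{h}\to\mb{D}$ to the disc; being bounded, it extends over the omitted points. The Chern form of the Hodge line is $1/4\pi$ times the pullback of the hyperbolic area form of $\mb{D}$. So the area of $X$ in the pulled back metric is a positive multiple of $4\pi$. By the Schwarz--Pick lemma this area is at most $4\pi$, with equality only if $\psi$ is an isomorphism.
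\end{proof}

For $a,b\in\SL_2(\mb{C})$ put
\[
\theta(a,b)=\prod_{j=1}^{6}\bigl(2-\tr(a^jb^ja^{-j}b^{-j})\bigr)^{7-j}.
\]

\begin{lem}\label{lem:su2}
If $a,b\in\SU(2)$, then $|\theta(a,b)|\leq(7/8)^{14}$.
\end{lem}
\begin{proof}
Let $e^{\pm i\alpha}$ and $e^{\pm i\beta}$ be the eigenvalues of $a$ and $b$. Viewing $a,b$ as unit quaternions, $ab-ba$ is twice the cross product of their imaginary parts. Hence
\[
0\leq 2-\tr(aba^{-1}b^{-1})=\det(ab-ba)\leq\tfrac14(2\sin\alpha)^2(2\sin\beta)^2,
\]
and likewise for $a^j,b^j$. Hadamard's inequality for the Vandermonde determinant of $1,e^{2i\alpha},\dots,e^{12i\alpha}$ reads $\prod_{j=1}^6|2\sin j\alpha|^{7-j}\leq7^{7/2}$. Therefore $|\theta(a,b)|\leq4^{-21}\cdot7^7\cdot7^7=(7/8)^{14}$.
\end{proof}

We also use three classical facts about hyperbolic surfaces of a fixed type; see \cite[Chapters 10 and 12]{FM}, and \cite{Bers,Ham} for surfaces with cusps. Every closed surface has a pants decomposition of bounded length (Bers). The surfaces with no closed geodesic shorter than a given $\epsilon>0$ form a compact subset of moduli space (Mumford). Finally, the lengths of finitely many fixed closed curves determine a point of Teichm\"uller space.

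\begin{proof}[Proof of Theorem~\ref{thm:complex}]
If all the $\rho^\sigma$ were unitary, the traces of $\rho$ would be integers of a number field with bounded conjugates. They would form a finite set, and since $\rho$ is irreducible its image would be finite. So after Galois conjugation we may assume that $\rho$ is uniformizing. Two uniformizing representations differ by conjugation and a character $\pi_1(X)\to\{\pm1\}$, and a motivic one has finitely many Galois conjugates. This proves finiteness for fixed $X$.

Let $L$ be the number field generated by the traces of $\rho$ on the subgroup generated by all squares. This subgroup contains all commutators, and all uniformizing representations have the same traces on it. By Lemma~\ref{lem:schwarz}, $\rho^\sigma$ is therefore unitary whenever $\sigma|_L\neq\mathrm{id}$.

We claim that $[L:\mb{Q}]$ is bounded independently of $X$. In type $(0,4)$ the image of $\rho^\sigma$ contains a non-trivial unipotent element, so it is never unitary, and $L=\mb{Q}$. In genus two, take a pair of pants with boundary of bounded length, and let $a,b,(ab)^{-1}$ be the images of its boundary loops. The number $\theta=\theta(a,b)$ is a fixed polynomial in $\tr a$, $\tr b$ and $\tr ab$, so $|\theta|\leq C$ for an absolute constant $C$. It is an integer of $L$, and it is non-zero because $a^j$ and $b^j$ have no common fixed point on $\mb{P}^1$. By Lemma~\ref{lem:su2},
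\[
1\leq|N_{L/\mb{Q}}(\theta)|\leq C\,(7/8)^{14([L:\mb{Q}]-1)},
\]
which proves the claim.

If $\gamma$ is a closed geodesic of length $l$, then $2\cosh l=\tr\rho(\gamma^2)$ is thus an algebraic integer of bounded degree, whose other conjugates lie in $[-2,2]$. Only finitely many such numbers lie below a given bound. So all lengths on all our curves belong to a single set $\Lambda\subset(0,\infty)$ which meets each bounded interval in a finite set. By Mumford's theorem our curves, suitably marked, lie in a compact subset of Teichm\"uller space. Each length function is bounded there, so it takes finitely many values on our curves. Since finitely many length functions determine the curve, we are done.
\end{proof}

\section{Quaternionic and unitary Shimura varieties}\label{sec:shimura}
This section recalls how $\Sk$ is constructed from a moduli problem. We use nothing about its stratifications.

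\begin{hypothesis}
The prime $p$ is inert in $F$, and $B$ is split at $p$. The level is $K=K_pK^p\subset(B\otimes\mb{A}^\infty)^\times$, with $K_p$ maximal and $K^p$ neat.
\end{hypothesis}

\begin{rmk}
Smallness of $K^p$ is left implicit in \cite{Lam}. It is needed there for $\Sk$ to be smooth and to carry the $V_\tau$ and the Hodge bundles, and for the latter to extend to the cusps.
\end{rmk}

\subsection{Unitary Shimura varieties}\label{sec:unitary}
Choose a CM quadratic extension $E/F$ inside $B$ in which $p$ splits, say $p\mc{O}_E=\mf{q}\bar{\mf{q}}$. The reduced norm makes $B$ a Hermitian plane over $E$, with similitude group $(B^\times\times E^\times)/F^\times$. Let $K'$ be the image of $K\times K_E$ in its adelic points, where $K_E\subset(\mb{A}_E^\infty)^\times$ is maximal at $p$ and sufficiently small, relative to $K$, away from $p$.

Let $\Mt/k$ be the moduli space of the following data, up to prime-to-$p$ isogeny:
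\begin{itemize}
\item an abelian scheme $A$ of dimension $2n$ with an action of $\mc{O}_{E,(p)}$;
\item a prime-to-$p$ quasi-polarization $\lambda$ inducing complex conjugation on $E$;
\item a $K'^p$-orbit of $E$-linear similitudes, with multiplier in $(\mb{A}_F^{\infty,p})^\times$, from $B\otimes\mb{A}^{\infty,p}$ to the rational prime-to-$p$ Tate module of $A$.
\end{itemize}
We impose no condition on $\Lie A$, so $\Mt$ is the disjoint union of the usual moduli spaces over the finitely many signatures. The group $R$ of totally positive units of $\mc{O}_{F,(p)}$ acts by scaling $\lambda$. Put $U=F^\times\cap K$; it is torsion-free by neatness.

We have $A[p^\infty]=G\times G^\vee$, where $G=A[\mf{q}^\infty]$. Let $H$ be the $\mf{q}$-part of $H^1_{dR}(A)$, and let $\omega=(\Lie G)^\vee\subset H$ be its Hodge filtration. Number the embeddings $\tau_i\colon\mc{O}_F/p\to k$ by $i\in\mb{Z}/n$, so that $\tau_{i+1}=\tau_i^p$. Then $H=\bigoplus H_i$ and $\omega=\bigoplus\omega_i$, where $H_i$ has rank two and $\omega_i$ has locally constant rank $0$, $1$ or $2$. Frobenius and Verschiebung give the conjugate filtration
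\begin{equation}\label{eq:conj}
0\to\varphi^*(H_{i}/\omega_{i})\to H_{i+1}\to\varphi^*\omega_{i}\to0.
\end{equation}

\begin{prop}\label{prop:moduli}\hfill
\begin{enumerate}
\item The components of $\Mt$ are smooth and quasi-projective, and $\det(\Lie A)^\vee$ is ample on each. The Kodaira--Spencer map identifies the tangent bundle with $\bigoplus_i\mc{H}om(\omega_i,H_i/\omega_i)$.
\item The subgroup $U^2\subset R$ acts trivially on $\Mt$, and $R/U^2$ acts freely. The quotient $M$ is smooth and quasi-projective, and each component of $\Mt$ is finite \'etale over a component of $M$.
\item Each component of $\Sk$ is identified with a component of $M$, compatibly with shrinking the levels away from $p$.
\item The variety $\Sk$ is proper unless $B\simeq M_2(F)$.
\end{enumerate}
\end{prop}

These are the standard facts underlying the construction of the canonical integral model, which does not depend on the choice of $E$. Part (1) is the representability of PEL moduli problems \cite[\S5]{Kot} together with Grothendieck--Messing theory. For the rest see \cite[\S2]{DKS}, and compare \cite[\S\S2--3]{TX}. These references treat one signature at a time, and use the Morita equivalent moduli problem for $B\otimes_FE\simeq M_2(E)$.

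\subsection{Hodge bundles}\label{sec:twist}
The action of $R$ lifts to $A$, hence to $H_i$ and $\omega_i$, and $U^2$ acts on $H_i$ through a character with values in $k^\times$. Since $R$ is abelian and $k^\times$ is divisible, this character extends to $R$. After we twist the action by the inverse of an extension, $\omega_i\subset H_i$ descend to bundles on $M$, for which we keep the same names. The twists cancel in $\mc{H}om(\omega_i,H_i/\omega_i)$, so
\begin{equation}\label{eq:tangent}
T_M\simeq\bigoplus_i\mc{H}om(\omega_i,H_i/\omega_i).
\end{equation}
Relations between degrees on a curve in $M$ may be checked on a finite \'etale cover which lifts to $\Mt$, where the twists disappear. We do this without further comment.

On $\Mt$, the bundle $\det H$ is torsion by \eqref{eq:conj}, and $\det(\Lie A)^\vee\simeq(\det\omega)^2\otimes(\det H)^{-1}$. Hence $\mc{L}=\det\omega$ is ample on $M$.

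\subsection{Local systems on Shimura varieties}\label{sec:split}
Shrinking the level away from $p$ gives a tower of finite \'etale covers of $M$. We call a map $f\colon X\to M$ \emph{split} if all these covers pull back to trivial covers of $X$. Constant maps are split.

The $V_\tau$ are obtained from an $\ell$-adic Tate module, with $\ell\neq p$, by descent along the prime-to-$p$ tower over $\Sk$. In particular their monodromy factors through the Galois group of that tower. By Proposition~\ref{prop:moduli}(3), a map $f\colon X\to\Sk$ with $f^*V_\tau$ non-trivial is therefore a non-split map to $M$. We need nothing else about the $V_\tau$.

\subsection{Hilbert modular varieties}\label{sec:hilbert}
If $B=M_2(F)$, then $\Sk$ is also the quotient by $R/U^2$ of a moduli space of Hilbert--Blumenthal abelian schemes. The action remains free on a smooth toroidal compactification. Let $Y$ be the quotient of the latter; it is smooth and proper, and $\partial=Y-\Sk$ is a normal crossings divisor. As in \S\ref{sec:twist}, the summands of the Hodge bundle of the universal semi-abelian scheme descend to line bundles $\omega_i$ on $Y$, for $i\in\mb{Z}/n$. Up to torsion line bundles they have the following properties; see \cite{Rap,Chai}, \cite[\S2]{TX2} and \cite[\S2]{RX}.
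\begin{enumerate}
\item We have $T_Y(-\log\partial)\simeq\bigoplus_i\omega_i^{-2}$.
\item A power of $\mc{L}=\bigotimes_i\omega_i$ is the pullback of a very ample bundle on the minimal compactification of $\Sk$.
\item Verschiebung gives maps $\omega_{i+1}\to\omega_i^{p}$. They are isomorphisms along $\partial$, where the fibers of the semi-abelian scheme are tori.
\end{enumerate}

\section{Rigid curves}
We treat two situations together. For curves of type $(2,0)$ we take $Y=M$ and $\partial=\emptyset$. For curves of type $(0,4)$ we take $(Y,\partial)$ as in \S\ref{sec:hilbert}. In both cases there is a morphism $c\colon Y\to\mb{P}^r$ which is an immersion on $Y-\partial$, and such that $c^*\mc{O}(1)=\mc{L}^e$ for some $e>0$. Write $\mc{T}=T_Y(-\log\partial)$.

\begin{defn}
Let $f\colon\Xb\to Y$ be a map with $f^{-1}(\partial)\subset Z$. Its \emph{height} is the integer $h(f)=\deg f^*\mc{L}$, which is positive unless $f$ is constant. We call $f$ \emph{rigid} if
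\[
df\colon T_{\Xb}(-Z)\to f^*\mc{T}
\]
is injective and its cokernel $\mc{N}_f$ has no non-zero global section.
\end{defn}

\begin{prop}\label{prop:finite}
For each $h_0$, only finitely many curves $(\Xb,Z)$ of the given type admit a rigid map of height at most $h_0$.
\end{prop}
\begin{proof}
Choose a scheme of finite type with an \'etale surjection onto the moduli stack of curves of the given type. Over it, let $Q$ be the scheme of maps from the curve to $\mb{P}^r$ of degree at most $eh_0$. Then $Q$ is of finite type, and it is \'etale over the moduli stack of curves equipped with such a map. Let $Q_0\subset Q(k)$ be the set of maps $c\circ f$ with $f$ rigid.

Suppose that $Q_0$ is infinite. Then there is a smooth irreducible locally closed subvariety $S\subset Q$ of positive dimension in which $Q_0\cap S$ is dense. Let $(\mc{X},\mc{Z})\to S$ be the family of curves. By constructibility we may shrink $S$ so that the universal map sends $\mc{X}-\mc{Z}$ into $Y-\partial$. If $\mc{Z}\neq\emptyset$, then $Y$ is proper, so the resulting map to $Y$ extends over the generic points of $\mc{Z}$. After shrinking again we have in both cases a morphism $\Phi\colon\mc{X}\to Y$ with $\Phi^{-1}(\partial)\subset\mc{Z}$.

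Take a point $(\Xb,Z,f)$ of $Q_0\cap S$, and a non-zero tangent vector $v$ to $S$ there. The vector fields lying over multiples of $v$ form a subbundle $\mc{E}$ of $T_{\mc{X}}(-\log\mc{Z})|_{\Xb}$, which is an extension
\[
0\to T_{\Xb}(-Z)\to\mc{E}\to\mc{O}_{\Xb}\cdot v\to0.
\]
The composite of $d\Phi\colon\mc{E}\to f^*\mc{T}$ with the projection to $\mc{N}_f$ factors through $\mc{O}_{\Xb}\cdot v$, so it vanishes. Thus $d\Phi$ retracts $\mc{E}$ onto $T_{\Xb}(-Z)$, and $v$ lifts to a section of $\mc{E}$ killed by $d\Phi$. This section trivializes the first order deformation of $(\Xb,Z,f)$ in the direction $v$. Hence $v=0$ as a tangent vector to $Q$, a contradiction.
\end{proof}

For a subset $I\subset\mb{Z}/n$ and $i\in I$, let $m(i)$ be the least $m\geq1$ with $i+m\in I$.

\begin{lem}\label{lem:numerical}
Let $f\colon\Xb\to Y$ satisfy $f^{-1}(\partial)\subset Z$ and $df\neq0$. Suppose that $f^*\mc{T}=\bigoplus_{i\in I}\mc{T}_i$, where $\mc{T}_i$ is a line bundle of degree $-2d_i$, the $d_i$ are integers with sum $h(f)$, and
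\begin{equation}\label{eq:chain}
0\leq d_{i+m(i)}\leq p^{m(i)}d_i\qquad\text{for all }i\in I.
\end{equation}
Then $f$ is rigid and $h(f)\leq1+p+\dots+p^{n-1}$.
\end{lem}
\begin{proof}
If one $d_i$ vanished, then all would by \eqref{eq:chain}, whereas $h(f)>0$. So every $d_i\geq1$. Some component $T_{\Xb}(-Z)\to\mc{T}_j$ of $df$ is non-zero. Its source has degree $-2$, so $d_j=1$ and this component is an isomorphism. Hence $\mc{N}_f\simeq\bigoplus_{i\neq j}\mc{T}_i$ is a sum of line bundles of negative degree, and $f$ is rigid. Finally, \eqref{eq:chain} gives $d_{j+m}\leq p^m$ whenever $0\leq m<n$ and $j+m\in I$.
\end{proof}

\section{Proof of the main result}
It remains to arrange \eqref{eq:chain}. In the next two lemmas $X$ is a smooth proper connected curve and $f\colon X\to M$ is a map. We write $H_i$ and $\omega_i$ also for their pullbacks to $X$. Let $I$ be the set of $i$ for which $\omega_i$ has rank one, and put $d_i=\deg\omega_i$.

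\begin{lem}\label{lem:degrees}
We have $h(f)=\sum_{i\in I}d_i$, and $f^*T_M$ is a sum of line bundles of degrees $-2d_i$, for $i\in I$. Moreover $d_{i+m(i)}\leq p^{m(i)}|d_i|$ for all $i\in I$.
\end{lem}
\begin{proof}
By \eqref{eq:conj}, $\deg H_{i+1}=p\deg H_i$ for all $i\in\mb{Z}/n$, so every $H_i$ has degree zero. With \eqref{eq:tangent} this gives the first two assertions.

Let $i\in I$ and $m=m(i)$. By \eqref{eq:conj}, $H_{i+1}$ is an extension of line bundles of degrees $\pm pd_i$, while $H_{j+1}\simeq\varphi^*H_j$ for $j\notin I$. So $H_{i+m}$ is an extension of line bundles of degrees $\pm p^md_i$. Its line subbundle $\omega_{i+m}$ has a non-zero map to one of the two.
\end{proof}

\begin{lem}\label{lem:lower}
If $f$ is non-split and $d_i<0$ for some $i\in I$, then there is a non-split map $f'\colon X\to M$ with $h(f')<h(f)$.
\end{lem}
\begin{proof}
Among all line subbundles of all the $\omega_j^\vee$, choose $\mc{K}\subset\omega_j^\vee$ of maximal degree. By assumption $\deg\mc{K}>0$. We work over $\widetilde{X}=X\times_M\Mt$, where $A$ and $G$ are defined and $\mc{K}\subset\Lie G$.

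The $p$-th power operation on $\Lie G$ gives a linear map $\varphi^*\mc{K}\to\omega_{j+1}^\vee$. It vanishes by maximality, because $p\deg\mc{K}>\deg\mc{K}$. By the correspondence between restricted Lie algebras and finite locally free group schemes killed by Frobenius \cite[Exp.~VII$_{\mathrm{A}}$, \S7]{SGA3}, $\mc{K}$ is the Lie algebra of an $\mc{O}_E$-stable subgroup $N\subset A[\mf{q}]$ of order $p$. This subgroup is isomorphic to the kernel of the Frobenius $\mc{K}\to\mc{K}^p$, where the line bundles are regarded as vector groups.

Let $N^\perp\subset A[\bar{\mf{q}}]$ be the annihilator of $N$ under the Weil pairing, and put
\[
A'=A/(N\times N^\perp).
\]
As $N\times N^\perp$ is maximal isotropic in $A[p]$, the quasi-polarization $p\lambda$ descends to a prime-to-$p$ quasi-polarization of $A'$. The isogeny identifies the prime-to-$p$ Tate modules, so $A'$ inherits a level structure. The resulting map $\widetilde{X}\to\Mt$ is $R$-equivariant, and descends to $f'\colon X\to M$. Refinements of the level structure on $A$ correspond $R$-equivariantly to refinements on $A'$. So $f$ and $f'$ pull back the tower to the same covers of $X$, and $f'$ is non-split.

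To compare heights, embed $N$ diagonally in $A\times\mc{K}$. The smooth group $(A\times\mc{K})/N$ is an extension of $A/N$ by $\mc{K}$, and also an extension of $\mc{K}^p$ by $A$. Computing the determinant of its Lie algebra in both ways gives
\[
\det\Lie(A/N)\simeq\det\Lie(A)\otimes\mc{K}^{p-1}.
\]
The isogeny $A\to A/N$ does not change the $\bar{\mf{q}}$-divisible group, so the same formula holds with $G$ in place of $A$. Since $A'[\mf{q}^\infty]=G/N$, we conclude that $h(f')=h(f)-(p-1)\deg\mc{K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
A curve over $k$ is defined over a finite field, so it has only finitely many Frobenius twists $X^{(p^s)}$, $s\in\mb{Z}$. By Proposition~\ref{prop:finite}, it is therefore enough to show that, for each curve in the theorem, some twist admits a rigid map of height at most $1+p+\dots+p^{n-1}$. Recall that a map $f$ with $df=0$ factors through the relative Frobenius $\Xb\to\Xb^{(p)}$, and that the induced map on $\Xb^{(p)}$ has height $h(f)/p$.

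Suppose first that $X$ has genus two. By \S\ref{sec:split} it has a non-split map to $M$. Among all non-split maps from Frobenius twists of $X$ to $M$, choose $f$ of minimal height. Then $df\neq0$, since otherwise the factorization through Frobenius would give a non-split map of smaller height. By Lemma~\ref{lem:lower}, $d_i\geq0$ for all $i\in I$. Lemma~\ref{lem:degrees} now supplies the remaining hypotheses of Lemma~\ref{lem:numerical}, which gives what we want.

Suppose next that $X$ has type $(0,4)$. The given map $X\to\Sk$ does not extend to a map $\mb{P}^1\to\Sk$, because $\mb{P}^1$ is simply connected. So $\Sk$ is not proper, we are in the situation of \S\ref{sec:hilbert}, and the extension $f\colon\mb{P}^1\to Y$ meets $\partial$. After passing to a Frobenius twist we may assume that $df\neq0$. Put $d_i=\deg f^*\omega_i$. The Verschiebung maps pull back to non-zero maps, since they are isomorphisms along $\partial$. Hence $d_{i+1}\leq pd_i$ for all $i$. Going once around $\mb{Z}/n$ gives $d_i\leq p^nd_i$, so $d_i\geq0$. Thus Lemma~\ref{lem:numerical} applies with $I=\mb{Z}/n$, and the proof is complete.
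\end{proof}

\end{document}
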